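\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nn}{}[section]

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sk}{\mathcal{S}_{2k}^{\Gamma}}
\newcommand{\SG}{S_{k}^{\Gamma}}
\newcommand{\ddc}{\mathrm{dd}^{c}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Uniform pointwise bounds without averaging \\ for cusp forms of higher weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be a cofinite Fuchsian group, and let $\SG(z)$ be the sum of $|f_{j}(z)|^{2}\,\mathrm{Im}(z)^{2k}$ over an orthonormal basis $\{f_{1},\ldots,f_{d}\}$ of its cusp forms of weight $2k$. Friedman, Jorgenson, and Kramer bounded this sum by $O(k^{3/2})$, and by $O(k)$ for cocompact groups, uniformly in finite covers. We prove that for $k\geq2$ the basis can be chosen so that every summand is at most $C\,\SG(z)/d$ at every point $z$. The constant $C$ is absolute: it depends neither on the weight nor on the group. We also obtain a term-by-term version of their theorem for all $k\geq1$. For $k\geq2$ it gives each basis element the sup-norm $O(k^{1/4}\vol^{-1/2})$, respectively $O(\vol^{-1/2})$, which is optimal in the weight and in the covolume.
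\end{abstract}

\section{Introduction}

\begin{nn}\label{1.1}
\textbf{Statement of results.}
Let $\Gamma\subseteq\mathrm{PSL}_{2}(\mathbb{R})$ be a Fuchsian group for which $M:=\Gamma\backslash\HH$ has finite volume; cusps and elliptic points are allowed. Write $\Sk$ for the space of cusp forms of weight $2k$, endowed with the Petersson inner product. We always assume that its dimension $d$ is positive. The function
\begin{align*}
\SG(z):=\sum_{j=1}^{d}|f_{j}(z)|^{2}\,y^{2k}\qquad(z=x+iy\in\HH)
\end{align*}
is the same for all orthonormal bases $\{f_{1},\ldots,f_{d}\}$. The main theorem of \cite{FJK16} says that $\SG(z)=O_{\Gamma_{0}}(k^{3/2})$ whenever $\Gamma$ has finite index in a fixed group $\Gamma_{0}$, and that $\SG(z)=O_{\Gamma_{0}}(k)$ if $\Gamma_{0}$ is cocompact.

These exponents cannot be lowered. We strengthen the theorem by removing the sum. The most one can ask is that no summand ever exceeds a fixed multiple of the mean $\SG(z)/d$, and this is our main result.

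\medskip\noindent
\textbf{Theorem A.} \emph{There is an absolute constant $C$ such that, for every cofinite Fuchsian group $\Gamma$ and every integer $k\geq2$, the space $\Sk$ has an orthonormal basis satisfying}
\begin{align}\label{A}
|f_{j}(z)|^{2}\,y^{2k}\leq C\,\frac{\SG(z)}{d}\qquad(z\in\HH,\ j=1,\ldots,d).
\end{align}

No assumption is made on the genus, the systole, the cusps, or the orders of the elliptic points. The bound also holds where $\SG$ is exponentially small, as it is between its peaks in a cusp or along a thin collar.

For sup-norms we cover the whole range of \cite{FJK16}, including $k=1$.

\medskip\noindent
\textbf{Theorem B.} \emph{Let $\Gamma$ have finite index in a cofinite group $\Gamma_{0}$, and let $k\geq1$. Then $\Sk$ has an orthonormal basis such that, for every $j$,}
\begin{align}\label{B}
\sup_{z\in\HH}|f_{j}(z)|^{2}\,y^{2k}=
\begin{cases}
O_{\Gamma_{0}}(k^{3/2}/d)&\text{in general},\\
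O_{\Gamma_{0}}(k/d)&\text{if $\Gamma_{0}$ is cocompact}.
\end{cases}
\end{align}
\emph{For $k\geq2$ the basis of Theorem A has this property, and the two bounds are $O_{\Gamma_{0}}(k^{1/2}/\vol(M))$ and $O_{\Gamma_{0}}(1/\vol(M))$, respectively.}

\medskip
Adding the $d$ bounds \eqref{B} gives back the theorem of \cite{FJK16}, which we do not use. In the presence of cusps, the factor $k^{1/2}$ disappears if a few forms are left out.

\medskip\noindent
\textbf{Theorem C.} \emph{There is an absolute constant $k_{0}$ with the following property. If $k\geq k_{0}$, and if $\Gamma$ has finite index in $\Gamma_{0}$ and has $h$ cusps, then $\Sk$ contains at least $d-h\sqrt{k}$ orthonormal forms $f_{j}$ with $\sup_{z}|f_{j}(z)|^{2}y^{2k}=O_{\Gamma_{0}}(1/\vol(M))$.}

\medskip
Section~7 shows that these bounds, including the number $h\sqrt{k}$, have the correct order. We do not know whether the pointwise bound \eqref{A} holds for $k=1$. Our bases are not claimed to consist of Hecke eigenforms when $\Gamma$ is arithmetic.
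\end{nn}

\begin{nn}\label{1.2}
\textbf{Related results.}
The bound for $\SG$ in weight two goes back to \cite{JK04}. The bounds of \cite{FJK16} were made effective in \cite{FJK19}. Auvray, Ma, and Marinescu \cite{AMM} found the leading terms; for groups with cusps they prove $\sup\SG=(k/\pi)^{3/2}+O_{\Gamma_{0}}(k)$. These results concern the sum, and the bound they give for one summand is larger than \eqref{B} by the factor $d$.

For the modular group, Xia \cite{Xia} showed that normalized Hecke eigenforms have sup-norm $k^{1/4+o(1)}$. Random forms have sup-norm $k^{1/4}$ up to a logarithm, and size $\sqrt{\log k}$ on compact sets \cite{HLWY}. The forms of Theorem~A are $O(k^{1/4})$ globally and $O(1)$ on compact sets. Han and Huang \cite{HH} construct uniformly bounded orthonormal forms of level one spanning $99.2\%$ of the dimension. They ask whether density one is possible (Problem~1.2 there) and announce a positive answer. In an appendix to \cite{HH}, Humphries shows that every orthonormal basis has an element of sup-norm $\gg k^{1/4}$. Theorem~B attains this lower bound, and Theorem~C together with Proposition~\ref{7.3} determines the order of the missing dimension, for all cofinite groups.

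Bounded orthonormal systems of holomorphic sections on compact manifolds were studied in \cite{Bou}, \cite{Shif}, \cite{MO}, and \cite{GFR}. Recently, Sun \cite{Sun26} obtained full bounded bases for the powers of a positive line bundle on a fixed compact manifold. This contains \eqref{B} for a single cocompact, torsion-free group, with a constant depending on that group. For arbitrary spaces of functions, the analogue of \eqref{A} is false by a factor $\log d$; see \cite[Proposition~3.4]{DRT}.

The main step towards Theorem~A is a geometric estimate, Theorem~\ref{4.2}. It says that the center of mass of the projective curve defined by an orthonormal basis of $\Sk$ has operator norm bounded by an absolute constant. These projective curves were studied in \cite{SS} for a fixed punctured surface as $k\to\infty$, and in \cite{Sun20} for degenerating surfaces of fixed genus.

Our passage from this estimate to a basis borrows three ideas. Densities of small Fisher information on convex bodies are used in discrepancy theory in \cite{SV}; see also \cite{GFL}. Selecting vectors so that the evaluation functionals shrink on the remaining subspace is also the strategy of \cite{Sun26}. The final mixing by Haar-type matrices goes back to Olevskii \cite{Ole} and appears in \cite{GFR} as well.
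\end{nn}

\begin{nn}\label{1.3}
\textbf{Outline of the paper.}
Section~2 fixes notation and states the results we quote. Section~3 localizes cusp forms on regions of area $O(1/k)$. Section~4 bounds the center of mass, and section~5 deduces Theorem~A. Theorems~B and~C are proved in section~6. The lower bounds are in section~7.
\end{nn}

\section{Background material}

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are absolute unless a subscript says otherwise.

\begin{nn}\label{2.1}
\textbf{Quotient spaces.}
Let $X$ be the compact Riemann surface obtained by adding the cusps to $M$, and let $M^{\circ}$ be $M$ without its elliptic points. We write $\dist$, $B(p,\rho)$, and $\mu$ for the hyperbolic distance, balls, and area form, both on $\HH$ and on $M$.

By the Margulis lemma \cite[Theorem~D.1.1]{BP}, there is an absolute $\varepsilon_{0}\in(0,1]$ such that, for every Fuchsian group and every $z\in\HH$, the elements moving $z$ by at most $\varepsilon_{0}$ generate an elementary group, that is, a cyclic or an infinite dihedral group. We put
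\begin{align*}
r:=\frac{\varepsilon_{0}}{1000\sqrt{k}}\,,\qquad\kappa:=\frac{k}{2\pi}\,\mu\,,\qquad\ddc:=\frac{i}{2\pi}\partial\bar{\partial}.
\end{align*}
Thus $kr^{2}$ is an absolute constant, $\ddc\log|t|^{2}=\delta_{0}$, and $\ddc\log y^{2k}=-\kappa$.
\end{nn}

\begin{nn}\label{2.2}
\textbf{Cusp forms.}
We write $\|f(z)\|:=|f(z)|y^{k}$, and $\|f\|_{2}$, $\|f\|_{\infty}$ for the $L^{2}$-norm and the supremum of this function on $M$. The space $\Sk$ consists of the square-integrable holomorphic sections over $M^{\circ}$ of $K^{k}$, where $K$ is the canonical bundle. The number $\SG(z)$ is the maximum of $\|f(z)\|^{2}$ over all $f\in\Sk$ with $\|f\|_{2}=1$.

For $p\in\HH$, the holomorphic function $s_{p}(z):=\big(2i\sqrt{\mathrm{Im}(p)}/(z-\bar{p})\big)^{2k}$ satisfies
\begin{align*}
\|s_{p}(z)\|=\cosh^{-2k}(\dist(z,p)/2).
\end{align*}
This is $\asymp1$ on $B(p,2r)$. The mean value inequality for $f/s_{p}$ on $B(p,\rho)\subset\HH$ therefore gives
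\begin{align}\label{mean}
\SG(p)\leq C\rho^{-2}\,\#\{\gamma\in\Gamma\,|\,\dist(p,\gamma p)<2\rho\}\qquad(0<\rho\leq2r).
\end{align}

Let $X$ have genus $g$, and let $M$ have $h$ cusps and elliptic points of orders $m_{p}$. For $k\geq2$ we have
$d=(2k-1)(g-1)+(k-1)h+\sum_{p}\lfloor k(1-1/m_{p})\rfloor$ by \cite[Theorem~2.24]{Shim}. Since $\lfloor k(1-1/m)\rfloor\geq(k-1)(1-1/m)$, the Gauss--Bonnet formula yields
\begin{align}\label{dim}
\frac{k-1}{2\pi}\vol(M)-1\leq d\leq\frac{k}{2\pi}\vol(M)+1\qquad(k\geq2).
\end{align}
As $d\geq1$ and $\vol(M)\geq\pi/21$, it follows that $d\asymp k\vol(M)$ for $k\geq2$.
\end{nn}

\begin{nn}\label{2.3}
\textbf{The Fubini--Study form.}
An orthonormal basis $\{g_{1},\ldots,g_{d}\}$ of $\Sk$ defines a holomorphic map $\Phi=(g_{1}:\ldots:g_{d})$ from $X$ to $\mathbb{P}^{d-1}$. Let $\omega\geq0$ be the pull-back of the Fubini--Study form $\ddc\log\sum_{j}|Z_{j}|^{2}$. It does not depend on the basis.

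In a local coordinate $t$ centered at any point of $X$, we can write
\begin{align*}
\SG=|t|^{2b}\,e^{\phi}\sum_{j}|\tilde{g}_{j}(t)|^{2},
\end{align*}
where $b\geq0$, the $\tilde{g}_{j}$ are holomorphic without common zero, and $\ddc\phi=-\kappa$ as currents. In the standard coordinates, one takes $\phi=2k\log(1-|t|^{2/m})$ at a point of order $m\geq1$ and $\phi=2k\log(-\log|t|)$ at a cusp. Hence
\begin{align}\label{current}
\ddc\log\SG\geq\omega-\kappa\quad\text{on }X,\qquad\text{and so}\qquad\omega(X)\leq\kappa(X).
\end{align}
\end{nn}

\begin{nn}\label{2.4}
\textbf{Two existence theorems.}
The first is due to Kazdan and Warner \cite[\S10]{KW}. Let $\alpha$ and $\beta$ be smooth real $2$-forms on $X$ with $\alpha\geq0$, $\alpha\not\equiv0$, and $\int_{X}\beta>0$. Then the equation
\begin{align}\label{KW}
\ddc v=e^{v}\alpha-\beta
\end{align}
has a smooth solution.

The second is H\"ormander's estimate with singular weights \cite[Corollary~5.3]{Dem}, in the following special case. Let $k\geq2$, and let $\psi\leq0$ be a quasi-subharmonic function on $M^{\circ}$ with $\ddc\psi\geq-\kappa/4$. Let $\eta$ be a locally Lipschitz, square-integrable section of $K^{k}$ over $M^{\circ}$. Then there is $F\in\Sk$ with
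\begin{align}\label{Hor}
\int_{M}\|\eta-F\|^{2}e^{-\psi}\mu\leq\frac{C}{k}\int_{M}\|\bar{\partial}\eta\|^{2}e^{-\psi}\mu\,,
\end{align}
provided that the right-hand side is finite. Indeed, $M^{\circ}$ is compact or Stein, $K^{k}=K\otimes K^{k-1}$, and the curvature of $K^{k-1}$ with the additional weight $\psi$ is at least $(1-1/k)\kappa-\kappa/4\geq\kappa/4$. This is where the proof of Theorem~A needs $k\geq2$.
\end{nn}

\section{Localization of cusp forms}

In this section we assume that $k\geq2$ and $\kappa(X)>20$. For $D\subseteq X$, we denote by $D^{+}$ the open $2r$-neighborhood of $D\cap M$ in $M$.

When the injectivity radius at a point is small, no embedded disc around it has enough curvature to support a weight with a logarithmic pole. We let the vortex equation (see \cite{Bra}) choose the region that replaces such a disc.

\begin{nn}\label{3.1}
\textbf{Lemma.} \emph{There is an absolute constant $A$ such that, for every $z\in M^{\circ}$, there is a function $\psi_{z}\colon X\to[-\infty,0]$ with the following properties.}
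\begin{enumerate}
\item[(i)] \emph{It is smooth away from $z$, and $\psi_{z}-\log|t|^{2}$ is smooth in a coordinate $t$ centered at $z$.}
\item[(ii)] \emph{We have $\delta_{z}-\kappa/4\leq\ddc\psi_{z}\leq\delta_{z}$.}
\item[(iii)] \emph{The open set $D_{z}:=\{\psi_{z}<-A\}$ is connected, and $\kappa(D_{z}^{+})\leq9$.}
\end{enumerate}
\begin{proof}
Choose a smooth function $0\leq\vartheta\leq1$ with compact support in $M^{\circ}$ and $\int(1-\vartheta)\kappa\leq1$. Then $\nu:=\vartheta\kappa/4$ is a smooth form on $X$ with $\nu(X)>1$. Let $v_{0}$ solve $\ddc v_{0}=\delta_{z}-\nu/\nu(X)$, and let $v$ solve \eqref{KW} with $\alpha=e^{v_{0}}\nu$ and $\beta=(1-1/\nu(X))\nu$. Then $\psi=\psi_{z}:=v_{0}+v$ satisfies (i) and
\begin{align}\label{vortex}
\ddc\psi=\delta_{z}-(1-e^{\psi})\,\nu.
\end{align}
On the set $\{\psi>0\}$, the function $\psi$ is subharmonic with boundary values zero. This set is therefore empty, and (ii) follows.

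Integrating \eqref{vortex} gives $\int(1-e^{\psi})\nu=1$. Hence $\int(1-e^{\psi})\kappa\leq5$, and so $\kappa(\{\psi<-1\})\leq8$.

Let $p\in M$ with $\dist(p,z)\geq3r$, and lift $\psi$ to $B(p,3r)\subset\HH$. By (ii), $-\psi$ is there a non-negative harmonic function minus a Green potential of size $O(kr^{2})=O(1)$. Harnack's inequality gives $-\psi\geq-c\,\psi(p)-C$ on $B(p,2r)$. For a large absolute constant $A$, we thus get
\begin{align*}
D_{z}^{+}\subseteq\{\psi<-1\}\cup B(z,5r),
\end{align*}
and hence $\kappa(D_{z}^{+})\leq9$. Finally, $\psi$ is superharmonic away from $z$. By the minimum principle, every component of $D_{z}$ contains $z$.
\end{proof}
\end{nn}

\begin{nn}\label{3.2}
\textbf{Proposition.} \emph{For all $z\in M^{\circ}$ and $f\in\Sk$, we have}
\begin{align}\label{local}
\|f(z)\|^{2}\leq C\,\SG(z)\int_{D_{z}^{+}}\|f\|^{2}\mu\,.
\end{align}
\emph{If $0<\rho\leq r$ and $B(z,2\rho)\subset\HH$ embeds in $M$, then}
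\begin{align}\label{lower}
\log\big(\SG(z)/k\big)\geq-C+\min\big\{\psi_{z}(w)\,\big|\,\rho/2\leq\dist(w,z)\leq\rho\big\}.
\end{align}
\begin{proof}
We apply \eqref{Hor} with $\psi=\psi_{z}$ to two sections $\eta$ which are holomorphic near $z$. Since $e^{-\psi_{z}}$ is not integrable at $z$, the resulting cusp form has $F(z)=\eta(z)$. Consequently,
\begin{align}\label{ext}
\|\eta(z)\|^{2}\leq\SG(z)\,\|F\|_{2}^{2}\leq C\,\SG(z)\bigg(\|\eta\|_{2}^{2}+\frac{1}{k}\int_{M}\|\bar{\partial}\eta\|^{2}e^{-\psi_{z}}\mu\bigg).
\end{align}

First take $\eta=\chi f$ with $\chi:=\max\{0,1-\dist(\cdot,D_{z}\cap M)/(2r)\}$. The form $\bar{\partial}\eta$ vanishes almost everywhere outside $D_{z}^{+}\setminus D_{z}$. On that set we have $e^{-\psi_{z}}\leq e^{A}$ and $|\mathrm{d}\chi|^{2}\leq Ck$. This proves \eqref{local}.

Next take $\eta=\chi s_{z}$, where now $\chi=1$ on $B(z,\rho/2)$, $\chi=0$ outside $B(z,\rho)$, $0\leq\chi\leq1$, and $|\mathrm{d}\chi|\leq2/\rho$. Then $\|\eta(z)\|=1$, $\|\eta\|_{2}^{2}\leq C/k$, and $\int\|\bar{\partial}\eta\|^{2}\mu\leq C$. Now \eqref{ext} gives \eqref{lower}.
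\end{proof}
\end{nn}

To control the overlaps of the sets $D_{z}^{+}$, we cover $X$ by cells of area $\asymp1/k$. We call two cells \emph{adjacent} if their distance in $M$ is at most $3r$. A \emph{step} is the passage from a cell to an adjacent one.

\begin{nn}\label{3.3}
\textbf{Proposition.} \emph{There are finitely many compact connected cells $U_{\alpha}$ covering $X$, and numbers $0<\rho_{\alpha}\leq3r/1000$, with the following properties.}
\begin{enumerate}
\item[(i)] \emph{We have $c\leq\kappa(U_{\alpha})\leq1$.}
\item[(ii)] \emph{The boundary $\partial U_{\alpha}$ lies in $M^{\circ}$, and $B(p,10\rho_{\alpha})\subset\HH$ embeds in $M$ for all $p\in\partial U_{\alpha}$. Moreover, $\partial U_{\alpha}$ is covered by $O(1)$ balls $B(p,\rho_{\alpha})$ with $p\in\partial U_{\alpha}$.}
\item[(iii)] \emph{Each cell is adjacent to $O(1)$ cells, and $\rho_{\alpha}\asymp\rho_{\beta}$ for adjacent cells $U_{\alpha}$, $U_{\beta}$.}
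\item[(iv)] \emph{A connected open set $D\subseteq M$ with $\kappa(D^{+})\leq9$ meets at most $N$ cells, where $N$ is an absolute constant.}
\end{enumerate}
\begin{proof}
\emph{Thin cells.} Let $H\subset\Gamma$ be a maximal cyclic subgroup of order greater than two. The surface $H\backslash\HH$ is foliated by circles around its core, which is an elliptic point of order $m$, a cusp, or a closed geodesic of length $\ell$. We label a circle by the area $a$ between it and the core, with a sign in the last case. In the three cases, its length $\lambda(a)$ is given by
\begin{align*}
\lambda(a)^{2}=a^{2}+4\pi a/m,\qquad\lambda(a)^{2}=a^{2},\qquad\lambda(a)^{2}=a^{2}+\ell^{2}.
\end{align*}
In particular, $\lambda(2a)\leq2\lambda(a)$. The distance between two circles is the integral of $\mathrm{d}a/\lambda(a)$.

The least displacement $\delta$ of a point under $H\setminus\{1\}$ is attained by a generator of $H$. In the three cases, $\sinh(\delta/2)$ equals $\sinh(\tau)\sin(\pi/m)$, $\lambda/2$, and $\cosh(\tau)\sinh(\ell/2)$, where $\tau$ is the distance from the core. It follows that $\delta\leq\lambda\leq\pi\sinh(\delta/2)$, and so
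\begin{align}\label{disp}
\min\{\lambda/2,1\}\leq\delta\leq\lambda.
\end{align}

Suppose that $\lambda(0)\leq r$; this holds for finitely many conjugacy classes of $H$. Let $J$ be the least positive integer with $\lambda(Jr^{2})>r$, and let $T_{H}\subset\HH$ be the preimage of $\{|a|\leq Jr^{2}\}$. On $T_{H}$ we have $\lambda\leq3r$: for $J=1$ by the formulas above, and for $J\geq2$ by $\lambda(2a)\leq2\lambda(a)$. We cut $T_{H}$ along the circles $|a|=jr^{2}$ with $1\leq j\leq J$. These cutting circles are at distance at least $r/3$ from each other and from the core.

A generator of $H$ moves the points within $100r$ of $T_{H}$ by less than $\varepsilon_{0}$. If $\gamma\notin H$ moves such a point by at most $\varepsilon_{0}$, then, by the Margulis lemma, $H$ is hyperbolic and $\gamma$ is an involution centered on its axis. Hence the $100r$-neighborhoods of the various $T_{H}$ are disjoint. The image of $T_{H}$ in $M$ is either $H\backslash T_{H}$ or its quotient by an involution exchanging $a$ and $-a$.

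The \emph{thin cells} are the images of the pieces of the sets $T_{H}$, with the cusps added. Each has area between $r^{2}$ and $2r^{2}$ and is bounded by one or two cutting circles. We let $1000\rho_{\alpha}$ be the length of its longest boundary circle. All its boundary circles then have length at least $500\rho_{\alpha}$. A boundary point is moved at least $250\rho_{\alpha}$ by $H\setminus\{1\}$, and at least $2r/3$ by $\Gamma\setminus H$. This gives (i) and (ii) for thin cells.

\emph{Thick cells.} Let $E$ be the closure of $\HH\setminus\bigcup_{H}T_{H}$, and let $p\in E$. By \eqref{disp}, elements of order greater than two move $p$ by at least $r/2$. The ball $B(p,r/10)$ contains the fixed point of at most one involution, since the product of two such involutions would have infinite order and move $p$ by at most $2r/5$.

Choose a maximal $r/100$-separated subset of the compact set $\Gamma\backslash E$. Around a lift of each of its points, take a closed ball of radius $r/100$ or $3r/100$, chosen so that the boundary circle is at distance at least $r/100$ from all fixed points of involutions. The images of these balls are the \emph{thick cells}, and we put $\rho_{\alpha}:=r/1000$ for them. They cover $\Gamma\backslash E$. Each ball maps at most two-to-one to $M$, and every $\gamma\neq1$ moves its boundary points by at least $r/50$. So (i) and (ii) hold again.

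\emph{Proof of (iii).} A ball of radius $10r$ in $\HH$ meets at most one $T_{H}$, and only $O(1)$ of its pieces. By the separation of the centers, its image in $M$ also meets only $O(1)$ thick cells. This bounds the number of cells adjacent to a thick cell. No cell lies in the interior of a thin cell $U_{\alpha}$. So every cell adjacent to $U_{\alpha}$ comes within $3r$ of $\partial U_{\alpha}$, and there are $O(1)$ of these by (ii).

The numbers $\rho_{\alpha}$ of consecutive pieces of $T_{H}$ differ by a factor of at most two, and $\rho_{\alpha}\asymp r$ for an outermost piece. Adjacent thin cells are $O(1)$ pieces apart in the same $T_{H}$. A thin cell adjacent to a thick cell is $O(1)$ pieces away from an outermost one. This proves (iii).

\emph{Proof of (iv).} Call a cell \emph{full} if it is contained in $D^{+}$. By (i) and (iii), there are $O(1)$ full cells. Every thick cell meeting $D$ is full.

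Let $U$ be a thin cell meeting $D$, and let $Z$ be its union with the thin cells that share a boundary circle with it. If $D\subseteq Z$, then (iv) follows from (iii). Otherwise, follow a path in $D$ from $U$ until it first meets $\partial Z$. If this happens on $\partial U$, the path has reached $\Gamma\backslash E$, so $U$ is adjacent to a full thick cell. If not, the path has met every circle of a neighboring thin cell. That cell is full, because its circles have length at most $3r$. Thus every cell meeting $D$ is full or adjacent to a full cell, which proves (iv).
\end{proof}
\end{nn}

Let $U_{\alpha}^{(n)}$ be the union of the cells at most $n$ steps from $U_{\alpha}$. The cells meeting a connected set form a connected family under adjacency. Lemma~\ref{3.1} and Proposition~\ref{3.3}~(iv) therefore give
\begin{align}\label{incl}
D_{z}\cup D_{z}^{+}\subseteq U_{\alpha}^{(N)}\qquad(z\in U_{\alpha}\cap M^{\circ}).
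\end{align}

\section{Bounds for the center of mass}

The function $\log(\SG/k)$ need not be uniformly bounded on the boundaries of the cells, from either side. In the next proof, both losses are controlled by the size of a Green's function, which then cancels.

\begin{nn}\label{4.1}
\textbf{Proposition.} \emph{Under the assumptions of section~3, every cell satisfies $\omega(U_{\alpha})\leq C$.}
\begin{proof}
We have $\kappa(U_{\alpha}^{(N+1)})\leq C$. If all cells are within $N+1$ steps of $U_{\alpha}$, the claim follows from \eqref{current}. Otherwise, remove from $X$ all cells that are further away, and let $W$ be the component of the remaining open set that contains $U_{\alpha}$. Then $\kappa(W)\leq C$, and $\partial W$ does not meet $U_{\alpha}^{(N)}$. Every point of $\partial W$ lies on the boundary of a cell exactly $N+2$ steps from $U_{\alpha}$. This cell is a continuum in $X\setminus W$, so $W$ is regular for the Dirichlet problem.

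Put $\rho:=\rho_{\alpha}$ and $u:=\log(\SG/k)$. By \eqref{mean} and Proposition~\ref{3.3}~(ii), (iii), we have
\begin{align}\label{bdry}
u\leq C+2\log(r/\rho)\qquad\text{on }\partial W.
\end{align}

Fix $p\in\partial U_{\alpha}$. Let $G_{p}>0$ be the Green's function of $W$, with $\ddc G_{p}=-\delta_{p}$ and boundary values zero. Let $R_{p}$ be its minimum on the closed ball of radius $\rho$ around $p$. The set $W$ contains $B(p,r)$. The lift of $G_{p}$ to $B(p,r)\subset\HH$ is positive and superharmonic with a pole at $p$, so it dominates the Green's function of that disc. Hence
\begin{align}\label{R}
R_{p}\geq2\log\frac{\tanh(r/2)}{\tanh(\rho/2)}\geq\log(r/\rho)\geq1.
\end{align}

The ball $B(p,10\rho)$ is embedded. Harnack's inequality in the annulus of radii $\rho/4$ and $2\rho$, followed by the maximum principle, shows that
\begin{align}\label{G}
G_{p}\leq CR_{p}\qquad\text{on }W\setminus B(p,\rho/2).
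\end{align}
Inside $B(p,\rho)$, the function $G_{p}$ exceeds the Green's function of that disc by at most $CR_{p}$. Therefore
\begin{align}\label{Gk}
\int_{W}G_{p}\,\kappa\leq CR_{p}.
\end{align}

By Lemma~\ref{3.1}~(ii), the function $\psi_{p}+G_{p}$ is superharmonic on $W$. By \eqref{incl}, it is at least $-A$ on $\partial W$. Thus $\psi_{p}\geq-A-G_{p}$ on $W$, and \eqref{lower} and \eqref{G} yield
\begin{align}\label{up}
u(p)\geq-CR_{p}.
\end{align}

By \eqref{current}, subtracting from $u$ the Green potential of $\kappa$ on $W$ leaves a subharmonic function whose Riesz measure is at least $\omega$. By the maximum principle, this function is at most $\sup_{\partial W}u$. Its Riesz decomposition, evaluated at $p$, gives
\begin{align*}
\int_{W}G_{p}\,\omega\leq\sup_{\partial W}u-u(p)+\int_{W}G_{p}\,\kappa\leq CR_{p},
\end{align*}
where we used \eqref{bdry}, \eqref{R}, \eqref{Gk}, and \eqref{up}.

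Finally, cover $\partial U_{\alpha}$ by $O(1)$ balls $B(p_{i},\rho)$ with $p_{i}\in\partial U_{\alpha}$. The positive superharmonic function $\sum_{i}G_{p_{i}}/R_{p_{i}}$ is at least $1$ on $\partial U_{\alpha}$, hence on all of $U_{\alpha}$. Its integral against $\omega$ is $O(1)$, which proves the claim.
\end{proof}
\end{nn}

\begin{nn}\label{4.2}
\textbf{Theorem.} \emph{There is an absolute constant $C$ such that, for every cofinite $\Gamma$, every $k\geq2$, and every $f\in\Sk$,}
\begin{align*}
\int_{X}\frac{\|f(z)\|^{2}}{\SG(z)}\,\omega(z)\leq C\,\|f\|_{2}^{2}.
\end{align*}
\begin{proof}
The integrand is at most $\|f\|_{2}^{2}$, so \eqref{current} settles the case $\kappa(X)\leq20$. Otherwise, \eqref{local}, \eqref{incl}, and Proposition~\ref{4.1} bound the integral by
\begin{align*}
C\sum_{\alpha}\omega(U_{\alpha})\int_{U_{\alpha}^{(N)}}\|f\|^{2}\mu\leq C\sum_{\alpha}\int_{U_{\alpha}^{(N)}}\|f\|^{2}\mu\,.
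\end{align*}
By Proposition~\ref{3.3}~(iii), each point lies in $O(1)$ of the sets $U_{\alpha}^{(N)}$.
\end{proof}
\end{nn}

\section{Pointwise bounds}

We will encode the values of a cusp form by test vectors at all scales. Their number grows polynomially as their length decreases, which motivates the following definition. A finite or countable family $(w_{i})$ in a finite-dimensional complex Hilbert space $V$ is \emph{admissible} if
\begin{align}\label{adm}
\sum_{i}|w_{i}|^{12}\,|\langle f,w_{i}\rangle|^{2}\leq|f|^{2}\qquad(f\in V).
\end{align}
Taking $f=w_{i}$ shows that $|w_{i}|\leq1$. The orthogonal projection of an admissible family to a subspace is admissible.

\begin{nn}\label{5.1}
\textbf{Lemma.} \emph{There is an absolute constant $c_{0}\in(0,1)$ with the following property. For every finite admissible family in a space $V$ of dimension $m$, there is a random unit vector $u\in V$ which always satisfies $|\langle u,w_{i}\rangle|\leq C/\sqrt{m}$ for all $i$, and for which}
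\begin{align*}
\mathbb{P}\big(|\langle u,a\rangle|^{2}\geq c_{0}|a|^{2}/m\big)\geq1/2\qquad(a\in V).
\end{align*}
\begin{proof}
View $V$ as $\mathbb{R}^{2m}$ with $x\cdot x'=\mathrm{Re}\langle x,x'\rangle$. Let $(b_{j})$ list the non-zero vectors among the $w_{i}$ and $\sqrt{-1}\,w_{i}$. Then $\sum_{j}|b_{j}|^{12}(x\cdot b_{j})^{2}\leq|x|^{2}$.

For $L\geq1$, put $\varphi(t):=\max\{0,1-(t/L)^{14}\}^{3}$. This function is even, log-concave, and of class $C^{2}$. On $(-L,L)$, the function $Q:=(-\log\varphi)''$ increases with $|t|$, and $Q(t)\varphi(t)\leq CL^{-14}t^{12}$. Let $\xi$ be a random vector with density $P(x)$ proportional to
\begin{align*}
e^{-|x|^{2}/2}\prod_{j}\varphi(x\cdot b_{j}).
\end{align*}

Marginals of log-concave functions are log-concave \cite{Pre}. So the density of $\xi\cdot b_{j}$ is the product of $e^{-t^{2}/(2|b_{j}|^{2})}\varphi(t)$ and an even log-concave function. The latter factor is non-increasing in $|t|$, and removing it can only increase the mean of $Q$. With a standard Gaussian variable $\mathsf{g}$, we obtain
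\begin{align*}
\mathbb{E}\,Q(\xi\cdot b_{j})\leq\frac{\mathbb{E}\,(Q\varphi)(|b_{j}|\mathsf{g})}{\mathbb{E}\,\varphi(|b_{j}|\mathsf{g})}\leq CL^{-14}|b_{j}|^{12}\leq|b_{j}|^{12},
\end{align*}
once $L$ is fixed as a large absolute constant. The same comparison for each coordinate gives $\mathbb{E}|\xi|^{2}\leq2m$.

Let $a$ be a unit vector. Since $\int\partial_{a}^{2}P=0$, and $\partial_{a}^{2}P$ vanishes wherever $P$ does, we have
\begin{align*}
\int_{P>0}\frac{(\partial_{a}P)^{2}}{P}=\int_{P>0}P\,\partial_{a}^{2}(-\log P)=1+\sum_{j}(a\cdot b_{j})^{2}\,\mathbb{E}\,Q(\xi\cdot b_{j})\leq2.
\end{align*}
Hence $\int|\partial_{a}P|\leq\sqrt{2}$. The density of $\xi\cdot a$ thus has total variation at most $\sqrt{2}$, and is bounded by $1$. With $\delta:=1/100$, we get $\mathbb{P}(|\xi\cdot a|\leq\delta)\leq2\delta$.

If $|\xi|^{2}<\delta^{2}m$, then more than half of the $2m$ coordinates are at most $\delta$ in modulus. By Markov's inequality this has probability at most $4\delta$. Also, $\mathbb{P}(|\xi|^{2}>2m/\delta)\leq\delta$. Let $u$ be $\xi/|\xi|$, conditioned on $\delta^{2}m\leq|\xi|^{2}\leq2m/\delta$. Then $|\langle u,w_{i}\rangle|\leq\sqrt{2}L/(\delta\sqrt{m})$, and $|\langle u,a\rangle|^{2}\geq\delta^{3}/(2m)$ with probability at least $1-7\delta$.
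\end{proof}
\end{nn}

\begin{nn}\label{5.2}
\textbf{Lemma.} \emph{For every admissible family in a space $V$ of dimension $n$, there is an orthonormal basis $\{f_{1},\ldots,f_{n}\}$ with $|\langle f_{j},w_{i}\rangle|\leq C/\sqrt{n}$ for all $i$ and $j$.}
\begin{proof}
We may discard all $w_{i}$ with $|w_{i}|\leq n^{-1/2}$. Taking the trace in \eqref{adm} gives $\sum_{i}|w_{i}|^{14}\leq n$, so at most $n^{8}$ vectors remain. Put $q:=\lceil8\log n\rceil$. For bounded $n$ any basis will do, so we assume $1\leq q<n$.

\emph{Selection.} Put $c_{1}:=c_{0}/4$ and $\tau_{m}:=e\,\big((m+1)/(n+1)\big)^{c_{1}}$. We construct subspaces $V=V_{n}\supset\ldots\supset V_{q}$ with $\dim V_{m}=m$, whose orthogonal projections $\Pi_{m}$ satisfy
\begin{align}\label{pot}
\Psi_{m}:=\sum_{i}\bigg(\frac{|\Pi_{m}w_{i}|^{2}}{|w_{i}|^{2}}\bigg)^{q}\leq\tau_{m}^{q}.
\end{align}
This holds for $m=n$. Suppose it holds for some $m>q$. Then $|\Pi_{m}w_{i}|^{2}\leq\tau_{m}|w_{i}|^{2}$, so the family $(\tau_{m}^{-3/7}\Pi_{m}w_{i})$ is admissible in $V_{m}$. Lemma~\ref{5.1} gives a random unit vector $u_{m}\in V_{m}$ with
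\begin{align*}
|\langle u_{m},w_{i}\rangle|\leq C\tau_{m}^{3/7}m^{-1/2}.
\end{align*}
Let $V_{m-1}$ be its orthogonal complement in $V_{m}$. For each $i$, we have $|\Pi_{m-1}w_{i}|^{2}\leq(1-c_{0}/m)|\Pi_{m}w_{i}|^{2}$ with probability at least $1/2$. Since $c_{0}q/m\leq1$, it follows that
\begin{align*}
\mathbb{E}\,\Psi_{m-1}\leq\frac{1+e^{-c_{0}q/m}}{2}\,\Psi_{m}\leq e^{-c_{1}q/m}\,\tau_{m}^{q}\leq\tau_{m-1}^{q}.
\end{align*}
We fix a value of $u_{m}$ for which \eqref{pot} holds with $m-1$ in place of $m$.

Let $u_{1},\ldots,u_{q}$ be any orthonormal basis of $V_{q}$. These vectors satisfy $|\langle u_{m},w_{i}\rangle|\leq\tau_{q}^{1/2}\leq C(q/n)^{c_{1}/2}$. Put $\sigma:=3c_{1}/7<c_{1}/2$. As $q=O(\log n)$, we conclude that
\begin{align*}
\mathcal{N}(u_{m})\leq m^{\sigma-1/2}\quad(1\leq m\leq n),\qquad\text{where}\quad\mathcal{N}(f):=c\,n^{\sigma}\max_{i}|\langle f,w_{i}\rangle|.
\end{align*}

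\emph{Mixing.} Put $C_{1}:=1/(2^{\sigma}-1)\geq1$. We claim that, for $2^{l}\leq m<2^{l+1}$, the span of $u_{1},\ldots,u_{m}$ has an orthonormal basis on which $\mathcal{N}\leq C_{1}2^{l(\sigma-1/2)}$. This is clear for $l=0$. For $l\geq1$, let $v_{1},\ldots,v_{m'}$ be such a basis for $m':=\lfloor m/2\rfloor$. Take the vectors $(v_{j}\pm u_{m'+j})/\sqrt{2}$ for $1\leq j\leq m'$, together with $u_{m}$ if $m$ is odd. On all of them, $\mathcal{N}$ is at most
\begin{align*}
2^{-1/2}(C_{1}+1)\,2^{(l-1)(\sigma-1/2)}=C_{1}2^{l(\sigma-1/2)}.
\end{align*}
This proves the claim, and the case $m=n$ proves the lemma.
\end{proof}
\end{nn}

We return to cusp forms, with $k\geq2$ and $d\geq2$, so that the map $\Phi$ of \ref{2.3} is not constant. Let $\mathcal{T}\subset\mathbb{C}^{d}$ be the set of unit vectors lying over $\Phi(X)$, and write $\mathbf{e}(z)$ for such a vector over $\Phi(z)$. We identify $f=\sum_{j}\bar{a}_{j}g_{j}\in\Sk$ with $(a_{j})\in\mathbb{C}^{d}$. This preserves subspaces and orthonormality, and
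\begin{align}\label{ident}
\|f(z)\|^{2}=\SG(z)\,|\langle\mathbf{e}(z),f\rangle|^{2}\qquad(z\in M).
\end{align}
Distances in $\mathcal{T}$ are measured projectively, by $\min_{|\zeta|=1}|\mathbf{e}-\zeta\mathbf{e}'|$.

\begin{nn}\label{5.3}
\textbf{Lemma.} \emph{If $0<\varepsilon\leq1$ and $\mathcal{T}'\subset\mathcal{T}$ is $\varepsilon$-separated, then}
\begin{align*}
\sum_{\mathbf{e}\in\mathcal{T}'}|\langle\mathbf{e},f\rangle|^{2}\leq C\varepsilon^{-2}|f|^{2}\qquad(f\in\mathbb{C}^{d}).
\end{align*}
\begin{proof}
We use Lelong's mean value argument. Fix $\mathbf{e}=\mathbf{e}(z_{0})\in\mathcal{T}'$. Wherever $\Phi(z)$ is not orthogonal to $\mathbf{e}$, write $\Phi(z)=[\mathbf{e}+\xi(z)]$ with $\xi$ holomorphic and orthogonal to $\mathbf{e}$. Put $t:=4|\xi|^{2}/\varepsilon^{2}$ and $\Omega_{\mathbf{e}}:=\{t<1\}$. The distance from $\mathbf{e}(z)$ to $\mathbf{e}$ is at most $|\xi(z)|$, so the sets $\Omega_{\mathbf{e}}$ are pairwise disjoint.

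Define $\theta:=\log t-t+1$ on $\Omega_{\mathbf{e}}$, and $\theta:=0$ elsewhere. Then $\theta\leq0$, and $\theta$ vanishes together with its first derivatives on $\partial\Omega_{\mathbf{e}}$. Since $\log|\xi|^{2}$ is subharmonic and $\xi(z_{0})=0$, we have
\begin{align*}
\ddc\theta\geq\delta_{z_{0}}-4\varepsilon^{-2}\,\mathbf{1}_{\Omega_{\mathbf{e}}}\,\ddc|\xi|^{2}.
\end{align*}
The function $v:=|\langle\mathbf{e}+\xi,f\rangle|^{2}$ is smooth and subharmonic near the support of $\theta$. Hence $\int v\,\ddc\theta=\int\theta\,\ddc v\leq0$. On $\Omega_{\mathbf{e}}$ we have $v\leq2|\langle\mathbf{e}(z),f\rangle|^{2}$ and $\ddc|\xi|^{2}\leq(1+|\xi|^{2})^{2}\omega\leq4\omega$. Therefore
\begin{align*}
|\langle\mathbf{e},f\rangle|^{2}=v(z_{0})\leq32\,\varepsilon^{-2}\int_{\Omega_{\mathbf{e}}}|\langle\mathbf{e}(z),f\rangle|^{2}\,\omega(z).
\end{align*}
Now sum over $\mathbf{e}$, and apply \eqref{ident} and Theorem~\ref{4.2}.
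\end{proof}
\end{nn}

Theorem~A is the case $V=\Sk$ of the following statement.

\begin{nn}\label{5.4}
\textbf{Theorem.} \emph{Let $\Gamma$ be cofinite and $k\geq2$. Every non-zero subspace $V\subseteq\Sk$ has an orthonormal basis such that, for all $j$ and all $z\in\HH$,}
\begin{align*}
\|f_{j}(z)\|^{2}\leq C\,\frac{\SG(z)}{\dim V}\,.
\end{align*}
\begin{proof}
We may assume $d\geq2$. For each integer $s\geq0$, let $\mathcal{T}_{s}$ be a maximal $2^{-s}$-separated subset of $\mathcal{T}$. For $\mathbf{e}\in\mathcal{T}_{0}$ put $v_{0,\mathbf{e}}:=\mathbf{e}$. For $s\geq1$ and $\mathbf{e}\in\mathcal{T}_{s}$, choose a parent $\mathbf{e}'\in\mathcal{T}_{s-1}$ and a number $\zeta$ of modulus one such that $v_{s,\mathbf{e}}:=\mathbf{e}-\zeta\mathbf{e}'$ has length at most $2^{1-s}$.

Then $|\langle\mathbf{e},\mathbf{e}'\rangle|\geq1/2$. Lemma~\ref{5.3} with $f=\mathbf{e}'$ shows that each $\mathbf{e}'$ is the parent of at most $C4^{s}$ vectors. Applying the lemma to $\mathcal{T}_{s}$ and $\mathcal{T}_{s-1}$, we find
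\begin{align*}
\sum_{\mathbf{e}\in\mathcal{T}_{s}}|\langle f,v_{s,\mathbf{e}}\rangle|^{2}\leq C\,16^{s}|f|^{2}.
\end{align*}
The vectors $w_{s,\mathbf{e}}:=c_{2}2^{s/2}v_{s,\mathbf{e}}$ therefore satisfy
\begin{align*}
\sum_{s,\mathbf{e}}|w_{s,\mathbf{e}}|^{12}\,|\langle f,w_{s,\mathbf{e}}\rangle|^{2}\leq Cc_{2}^{14}\sum_{s\geq0}2^{-6s}\,2^{s}\,16^{s}\,|f|^{2}\leq|f|^{2}
\end{align*}
for a small absolute constant $c_{2}>0$.

Projecting them to $V$ and applying Lemma~\ref{5.2}, we obtain an orthonormal basis of $V$ with
\begin{align*}
|\langle f_{j},v_{s,\mathbf{e}}\rangle|\leq C\,2^{-s/2}(\dim V)^{-1/2}.
\end{align*}
Summing along the chain of parents gives $|\langle f_{j},\mathbf{e}\rangle|\leq C(\dim V)^{-1/2}$ for all $\mathbf{e}\in\bigcup_{s}\mathcal{T}_{s}$. By density, the same holds on $\mathcal{T}$. In view of \eqref{ident}, this proves the theorem.
\end{proof}
\end{nn}

\section{Bounds for covers}

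Let $\ell_{\Gamma}$ be the least translation length of a hyperbolic element of $\Gamma$, and let $m_{\Gamma}\geq1$ be the largest order of an element of finite order. Put
\begin{align*}
\Lambda:=m_{\Gamma}+\frac{1}{\ell_{\Gamma}\sqrt{k}}\,.
\end{align*}
If $\Gamma\subseteq\Gamma_{0}$, then $m_{\Gamma}\leq m_{\Gamma_{0}}$ and $\ell_{\Gamma}\geq\ell_{\Gamma_{0}}$, so $\Lambda=O_{\Gamma_{0}}(1)$.

The \emph{height} of a point at a parabolic fixed point is its imaginary part in a coordinate in which the stabilizer is generated by $z\mapsto z+1$. Let $M_{Y}\subseteq M$ be the set of points all of whose heights are at most $Y$. Put $\iota:=1$ if $\Gamma$ has cusps and $\iota:=0$ otherwise.

\begin{nn}\label{6.1}
\textbf{Lemma.} \emph{Let $k\geq1$.}
\begin{enumerate}
\item[(i)] \emph{For $z\in M_{Y}$, at most $C(\Lambda+\iota Y/\sqrt{k})$ elements of $\Gamma$ move $z$ by at most $4r$. Moreover, $\SG(z)\leq Ck(\Lambda+\iota Y/\sqrt{k})$.}
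\item[(ii)] \emph{If a non-zero form $f\in\Sk$ vanishes to order at least $n\geq1$ at every cusp, then $\|f(z)\|$ attains its maximum on $M_{k/(2\pi n)}$.}
\end{enumerate}
\begin{proof}
(i) These elements lie in a cyclic or infinite dihedral group. For an elliptic, parabolic, or hyperbolic cyclic group, their number is at most $m_{\Gamma}$, $1+CrY$, or $1+Cr/\ell_{\Gamma}$, respectively. In the dihedral case, multiplying the involutions among them by a fixed one gives translations moving $z$ by at most $8r$. So the count is $O(1+r/\ell_{\Gamma})$ in that case. The bound for $\SG(z)$ follows from \eqref{mean}.

(ii) We use the maximum principle as in \cite{FJK16}. At any cusp, $\max_{x}|f(z)e^{-2\pi inz}|$ is non-increasing in $y$, while $y^{k}e^{-2\pi ny}$ decreases strictly for $y\geq k/(2\pi n)$. So the maximum is not attained at a greater height.
\end{proof}
\end{nn}

\begin{nn}\label{6.2}
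\textbf{Theorem.} \emph{For every cofinite $\Gamma$ and every $k\geq1$, there is an orthonormal basis of $\Sk$ with}
\begin{align*}
\|f_{j}\|_{\infty}^{2}\leq\frac{C}{d}\bigg(m_{\Gamma}k+\frac{\sqrt{k}}{\ell_{\Gamma}}+\iota\,k^{3/2}\bigg)\qquad(j=1,\ldots,d).
\end{align*}
\emph{In particular, Theorem~B holds.}
\begin{proof}
For $k\geq2$, combine Theorem~A with Lemma~\ref{6.1} for $n=1$ and $Y=k/(2\pi)$.

Let $k=1$, so that $r$ is an absolute constant. Choose a maximal $r$-separated set $\{z_{i}\}$ in $M_{1}$, and lift its points to $\HH$. On $B(z_{i},2r)$, expand
\begin{align*}
\frac{f(z)}{s_{z_{i}}(z)}=\sum_{l\geq0}\sqrt{l+1}\,\langle f,w_{i,l}\rangle\,t^{l},\qquad t:=\coth(r)\,\frac{z-z_{i}}{z-\bar{z}_{i}}\,.
\end{align*}
This defines vectors $w_{i,l}\in\Sk$. The ball is given by $|t|<1$. Parseval's identity, Lemma~\ref{6.1}~(i), and the bounded overlap of the images of the balls in $M$ give
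\begin{align*}
\sum_{i,l}|\langle f,w_{i,l}\rangle|^{2}\leq C\sum_{i}\int_{B(z_{i},2r)\subset\HH}\|f\|^{2}\mu\leq C\Lambda\,\|f\|_{2}^{2}.
\end{align*}
After division by $\sqrt{C\Lambda}$, the vectors $w_{i,l}$ have length at most one and form an admissible family. Lemma~\ref{5.2} provides a basis with $|\langle f_{j},w_{i,l}\rangle|^{2}\leq C\Lambda/d$. The closed balls of radius $r$ around the $z_{i}$ cover $M_{1}$, and $|t|\leq2/3$ on them. Hence $\|f_{j}(z)\|^{2}\leq C\Lambda/d$ on $M_{1}$, and then everywhere by Lemma~\ref{6.1}~(ii).

Theorem~B now follows from $\Lambda=O_{\Gamma_{0}}(1)$, and from $d\asymp k\vol(M)$ for $k\geq2$.
\end{proof}
\end{nn}

\begin{nn}\label{6.3}
\textbf{Corollary.} \emph{If $k$ exceeds an absolute constant, then $\Sk$ contains at least $d-h\sqrt{k}$ orthonormal forms with $\|f_{j}\|_{\infty}^{2}\leq C\Lambda/\vol(M)$. In particular, Theorem~C holds.}
\begin{proof}
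Let $V$ be the space of forms vanishing to order at least $\lceil\sqrt{k}\rceil$ at all cusps. Then $\dim V\geq d-h\sqrt{k}$. By Shimizu's lemma, the regions of height greater than one at the $h$ cusps are embedded in $M$ and disjoint. Each has area one, so $h\leq\vol(M)$. Thus \eqref{dim} gives $\dim V\geq ck\vol(M)$ for large $k$. By Lemma~\ref{6.1}, every non-zero form in $V$ attains its maximum at a point where $\SG\leq Ck\Lambda$. It remains to apply Theorem~\ref{5.4} to $V$.
\end{proof}
\end{nn}

\section{Optimality of the bounds}

\begin{nn}\label{7.1}
\textbf{The pointwise bound and the cocompact setting.}
For any orthonormal basis and any $z$, some summand of $\SG(z)$ is at least $\SG(z)/d$. So only the value of the absolute constant in Theorem~A can be improved. More generally, for measurable $E\subseteq M$ and $2\leq p\leq\infty$, Minkowski's inequality shows that every orthonormal basis has
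\begin{align*}
\max_{j}\|f_{j}\|_{L^{p}(E)}^{2}\geq\frac{1}{d}\,\|\SG\|_{L^{p/2}(E)}.
\end{align*}
The basis of Theorem~A attains all these lower bounds at once, up to the factor $C$.

Every normalized form satisfies $\|f\|_{\infty}^{2}\geq1/\vol(M)$. Hence the bound $O_{\Gamma_{0}}(1/\vol(M))$ in Theorems~B and~C has the right order.
\end{nn}

For the lower bounds at a cusp we use Fourier coefficients, as is done for the modular group in \cite{Xia}, \cite{FJK16}, and the appendix of \cite{HH}. If $f=\sum_{n}a_{n}e^{2\pi inz}$ at a cusp of width one, we put
\begin{align*}
\mathcal{L}_{n}(f):=a_{n}\sqrt{I_{n}},\qquad I_{n}:=\int_{1}^{\infty}y^{2k-2}e^{-4\pi ny}\,\mathrm{d}y.
\end{align*}
By Shimizu's lemma and Parseval's identity, the sum of $|\mathcal{L}_{n}(f)|^{2}$ over all $n$ and all cusps is at most $\|f\|_{2}^{2}$.

\begin{nn}\label{7.2}
\textbf{Lemma.} \emph{If $k$ exceeds an absolute constant and $1\leq n\leq\sqrt{k}$, then the functional $\mathcal{L}_{n}$ on $\Sk$ has norm at least $1/3$, and $|\mathcal{L}_{n}(f)|^{2}\leq Cnk^{-3/2}\|f\|_{\infty}^{2}$.}
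\begin{proof}
Apply \eqref{Hor} with $\psi=0$ to $\eta=\chi(y)e^{2\pi inz}$, where $\chi$ vanishes for $y\leq1$, equals one for $y\geq2$, and is linear in between. We obtain a cusp form $F$ with $\|\eta-F\|_{2}^{2}\leq CI_{n}/k$. For large $k$, the integrand of $I_{n}$ increases on $[1,3]$, so at least half of $I_{n}$ comes from $y\geq2$. Taking the inner product with $e^{2\pi inz}$ over the region $y>1$, we find
\begin{align*}
|\mathcal{L}_{n}(F)|\geq\big(1/2-C/\sqrt{k}\big)\sqrt{I_{n}},\qquad\text{while}\quad\|F\|_{2}\leq\big(1+C/\sqrt{k}\big)\sqrt{I_{n}}.
\end{align*}
This proves the first claim. For the second, use $|a_{n}|y^{k}e^{-2\pi ny}\leq\|f\|_{\infty}$ at $y=k/(2\pi n)$, the bound $I_{n}\leq(2k-2)!/(4\pi n)^{2k-1}$, and Stirling's formula.
\end{proof}
\end{nn}

\begin{nn}\label{7.3}
\textbf{Proposition.} \emph{Let $\Gamma$ have $h\geq1$ cusps, and let $k$ exceed an absolute constant.}
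\begin{enumerate}
\item[(i)] \emph{Every orthonormal basis of $\Sk$ has an element with $\|f_{j}\|_{\infty}^{2}\geq c\,k^{3/2}/d$.}
\item[(ii)] \emph{If $f_{1},\ldots,f_{d'}$ are orthonormal and $\|f_{j}\|_{\infty}^{2}\leq b/\vol(M)$ with $b\geq1$, then}
\begin{align*}
d-d'\geq\frac{h}{18}\bigg\lfloor\frac{c\sqrt{k}}{b}\bigg\rfloor.
\end{align*}
\end{enumerate}
\begin{proof}
Lemma~\ref{7.2} gives $1/9\leq\sum_{j}|\mathcal{L}_{1}(f_{j})|^{2}\leq Ck^{-3/2}\sum_{j}\|f_{j}\|_{\infty}^{2}$, which implies (i).

For (ii), complete the system to an orthonormal basis. By Lemma~\ref{7.2} and \eqref{dim}, we have at each cusp
\begin{align*}
\sum_{j\leq d'}|\mathcal{L}_{n}(f_{j})|^{2}\leq\frac{Cbn}{\sqrt{k}}\leq\frac{1}{18}\qquad\big(1\leq n\leq c\sqrt{k}/b\big).
\end{align*}
For these $n$, it follows that $\sum_{j>d'}|\mathcal{L}_{n}(f_{j})|^{2}\geq1/18$. We sum this over $n$ and over the cusps. Each $j>d'$ contributes at most one to the total, which proves (ii).
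\end{proof}
\end{nn}

\end{document}
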